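\documentclass[abstracton,paper=a4,fontsize=11pt,DIV=12]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\addtokomafont{disposition}{\rmfamily}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dmin}{d_{\mathrm{min}}}
\newcommand{\dminone}{d_{\mathrm{min},1}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \emph{#2}}
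\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\LARGE A Short Proof of Propagation of Chaos for Non-Attractive
Moderately Singular Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of both main theorems of H\"ofer and Schubert \cite{HS25}
on first-order particle systems with a non-attractive kernel of singularity
$|x|^{-\alpha}$. These are a quantitative mean-field limit for $\alpha<d-1$ and
propagation of chaos for $\alpha<\min\{\frac{2d-3}{3},\frac{d-1}{2}\}$, each with
a lower bound on all particle distances. We monitor a single three-particle sum,
whose singular part has to be estimated only at the initial time. Propagation of
chaos then needs no rate of convergence for the initial empirical measure, and
hence no optimal matching theorem. It follows for every Wasserstein exponent and
every bounded density with finite first moment.
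\end{abstract}

\section{Introduction}

Let $N$ particles in $\R^d$, $d\ge2$, start from distinct positions and move
according to
\begin{equation}\label{eq:micro}
  \frac{\dd}{\dd t}X_i=\frac1N\sum_{j\ne i}K(X_i-X_j),\qquad X_i(0)=X_i^0 .
\end{equation}
We wish to compare their empirical measure
$\rho_N(t)=\frac1N\sum_i\delta_{X_i(t)}$ with the solution of
\begin{equation}\label{eq:macro}
  \partial_t\rho+\dv((K\ast\rho)\rho)=0,\qquad \rho(0)=\rho^0 ,
\end{equation}
when $K$ has a singularity of order $|x|^{-\alpha}$. One speaks of
\emph{propagation of chaos} if $\rho_N(t)$ converges to $\rho(t)$ in probability
when the $X_i^0$ are drawn independently from $\rho^0$.

For Lipschitz kernels, Dobrushin \cite{Dob79} made this comparison by transporting
a coupling of the initial measures along the two flows. Hauray \cite{Hau09} reached
$\alpha<d-1$ by estimating the $\infty$-Wasserstein distance together with the
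smallest distance between two particles. His conditions admit independent initial
positions if $\alpha<\frac{d-2}2$, and his method was extended to finite
Wasserstein exponents in \cite{HS23}. Under structural assumptions on the kernel,
stronger singularities are accessible by modulated energies \cite{Ser20} and by
duality \cite{BDJ24}. More recently, Nguyen and Serfaty \cite{NS26} treated almost
antisymmetric kernels of either sign, for smooth limits and well-prepared data, by
propagating a multiscale metric along with a short-range singular sum.

H\"ofer and Schubert \cite{HS25}, motivated by sedimentation, observed that very
close pairs can be tolerated in Hauray's method if the kernel is non-attractive.
They proved a deterministic stability theorem, and deduced propagation of chaos
for $\alpha<\min\{\frac{2d-3}3,\frac{d-1}2\}$ with control of every particle
distance. Their proof sorts the particles by a time-dependent cut-off and bounds a
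singular sum at each time by the Wasserstein distance at that time. That bound
carries a factor which, for random data, is a positive power of $N$. To beat it,
they use the optimal matching theorems of \cite{AKT84,Tal94,GTS15} and a large
deviation estimate for the number of close pairs.

In the present article we prove both theorems more directly. We keep the
continuity argument of Hauray and two ideas of \cite{HS25}: non-attraction removes
the mutual interaction of a pair from the estimate of its distance, and the
nearest neighbour enters the Wasserstein estimate as a source term. The
simplification has two ingredients. First, a sharper form of the usual Lipschitz
bound for $K$ shows that one three-particle sum $\Lambda$ controls all particle
distances, small or large, as well as the Wasserstein distances. No cut-off has to
be propagated. Second, as long as $\Lambda$ is bounded, distances shrink by at most
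a constant factor. The singular part of $\Lambda$ therefore stays small if it is
small initially. The rest of $\Lambda$ is bounded by a Lipschitz observable that
does not depend on $N$, and for this, convergence without a rate suffices. The
result is a criterion on the initial data, Proposition~\ref{pro:criterion}, from
which each theorem follows in a few steps.

\subsection{Notation}

\begin{itemize}
\item Throughout, $\beta\coloneqq\alpha+1$ and $N\ge3$. We write $A\ls B$ if
$A\le CB$ with $C$ depending only on $d$, $\alpha$, $\|\rho^0\|_\infty$ and the
constant $C_K$ below. Balls are open, $a_+=\max\{a,0\}$, and $\rho_N^0=\rho_N(0)$.

\item We put $d_{ij}=|X_i-X_j|$ and choose for each $i$, at each time, an index
$i_{nn}\neq i$ minimising $d_{ij}$ over $j\ne i$. As in \cite{HS25},
\[
  \dmin\coloneqq\min_i d_{ii_{nn}},\qquad
  \dminone\coloneqq\min_i\min_{j\ne i,i_{nn}}d_{ij},\qquad
  D_\delta\coloneqq\{X_i:d_{ii_{nn}}<\delta\}.
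\]

\item For $p\in[1,\infty]$, the Wasserstein distance $\W_p(\mu,\nu)$ is the
infimum of $\|x-y\|_{L^p(\gamma)}$ over the couplings $\gamma$ of
$\mu,\nu\in\mP(\R^d)$. We abbreviate $\W_p(t)=\W_p(\rho_N(t),\rho(t))$.
\end{itemize}

\subsection{Statement of the main results}

Let $0<\alpha<d-1$, that is, $1<\beta<d$. We set $K(0)=0$ and require for
$x\neq0$ that
\begin{gather}
  |K(x)|+|x||\nabla K(x)|\le C_K|x|^{-\alpha},\qquad \dv K=0,
  \tag{$C_\alpha$}\label{ass:K}\\
  (K(x)-K(-x))\cdot x\ge0. \tag{NA}\label{ass:NA}
\end{gather}
As in \cite{HS25}, we start from the classical well-posedness of \eqref{eq:macro}
for $\rho^0\in\mP(\R^d)\cap L^\infty(\R^d)$, see \cite{Hau09}. The unique bounded
solution is global and given by $\rho(t)=(Y_t)_\#\rho^0$, where $Y_t$ is the flow
of the bounded, Lipschitz and divergence-free field $K\ast\rho$. In particular,
$\|\rho(t)\|_\infty=\|\rho^0\|_\infty$.

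We begin with the deterministic statement.

\begin{thm}\label{th:det}
Let $0<\alpha<d-1$ and let $K$ satisfy \eqref{ass:K} and \eqref{ass:NA}. Let
$\rho^0\in\mP(\R^d)\cap L^\infty(\R^d)$ and $p\in[1,\infty]$. Suppose that the
initial positions and numbers $0<\delta_N\le\dminone(0)$ satisfy, as $N\to\infty$,
\begin{gather}
  \W_p(0)\to0,\label{ass:conv}\\
  \theta_N\coloneqq(N\delta_N^d)^{-\beta/d}\,\W_p(0)^{\frac{(d-\beta)p}{d+p}}\to0,
  \label{ass:theta}\\
  \kappa_N\coloneqq\max\Bigl\{\tfrac1N d_{ij}(0)^{-1}d_{ik}(0)^{-\alpha}:
  i,j,k\text{ distinct},\ d_{ik}(0)<\delta_N\Bigr\}\to0,\label{ass:kappa}
\end{gather}
where $\max\emptyset=0$. Then there is $C=C(d,\alpha,C_K,\|\rho^0\|_\infty)$ such
that, for every $T>0$ and all sufficiently large $N$, the solution of
\eqref{eq:micro} exists on $[0,T]$ and satisfies there
\begin{align}
  \W_p(t)&\le Ce^{Ct}\Bigl(\W_p(0)
  +N^{-1}\rho_N^0(D_{\delta_N})^{1/p}\dmin(0)^{-\alpha}\Bigr),\label{est:W.det}\\
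  d_{ij}(t)&\ge e^{-Ct}d_{ij}(0)\qquad\text{for all }i\ne j.\label{est:d.det}
\end{align}
For $p=\infty$, both $\frac p{d+p}$ and $\rho_N^0(D_{\delta_N})^{1/p}$ are read
as $1$.
\end{thm}

\begin{rem}
This contains \cite[Theorem~1.1]{HS25}, where the dependence of $C$ on the fixed
exponent $\alpha$ is left implicit. Two hypotheses made there are not needed. One
is the analogue of \eqref{ass:theta} with $\W_p(0)$ replaced by the last term in
\eqref{est:W.det}. The other requires that a pair at distance at most $\delta_N$
be at distance $\gg\delta_N$ from all other particles.
\end{rem}

The second result concerns independent initial positions.

\begin{thm}\label{th:main}
Let $0<\alpha<\min\{\frac{2d-3}3,\frac{d-1}2\}$ and let $K$ satisfy \eqref{ass:K}
and \eqref{ass:NA}. Let $\rho^0\in\mP(\R^d)\cap L^\infty(\R^d)$ have finite first
moment, and let the $X_i^0$ be i.i.d.\ with law $\rho^0$. Then there is
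$C=C(d,C_K,\|\rho^0\|_\infty)$ such that, for every $T>0$, the following holds with
probability tending to $1$ as $N\to\infty$. The solution of \eqref{eq:micro} exists
on $[0,T]$, and for all $t\in[0,T]$, $p\in[1,\infty]$ and $i\ne j$,
\[
  \W_p(t)\le Ce^{Ct}\,\W_p(0),\qquad d_{ij}(t)\ge e^{-Ct}d_{ij}(0).
\]
\end{thm}

\begin{rem}
\begin{enumerate}[(i)]
\item This contains \cite[Theorem~1.3]{HS25}. There
$p>\frac{d\beta}{2d-3\beta}$, and $\rho^0$ is a Lipschitz image of the uniform
measure on a cube, hence compactly supported. That the latter assumption can be
weakened was anticipated in \cite[Remark~1.4]{HS25}.
\item The range of $\alpha$ is that of \cite{HS25}. In particular, the case $d=3$,
$\alpha=1$ of sedimentation remains excluded.
\end{enumerate}
\end{rem}

Section~\ref{sec:criterion} contains all the estimates on the dynamics.
Theorems~\ref{th:det} and~\ref{th:main} are deduced from it, independently of each
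other, in Sections~\ref{sec:main} and~\ref{sec:prob}.

\section{Proof of the deterministic result}

We will use two elementary consequences of the boundedness of the density. For
$0<q<d$, splitting the integral at $|x-y|=1$ gives
\begin{equation}\label{eq:A}
  \sup_{t,x}\int|x-y|^{-q}\rho(t,y)\dd y\le
  A_q\coloneqq1+\|\rho^0\|_\infty\int_{B_1}|z|^{-q}\dd z<\infty .
\end{equation}
Next, choose $a$ with $N|B_a|\|\rho^0\|_\infty=\frac12$. At least half of the mass
of $\rho^0$ lies outside $\bigcup_iB_a(X_i^0)$. This yields the well-known bound
(cf.\ \cite{HS23})
\begin{equation}\label{eq:lower}
  \W_p(0)\ge\W_1(0)\ge\frac a2\gtrsim N^{-1/d}.
\end{equation}

\subsection{Control on a three-particle sum}\label{sec:criterion}

For $u,v>0$ let
\[
  h(u,v)\coloneqq\frac1{\min\{u,v\}^{\alpha}\max\{u,v\}} .
\]
This function is non-increasing in each variable and homogeneous of degree
$-\beta$, and
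\begin{equation}\label{eq:h}
  h(u,v)\le\max\{u^{-\beta},v^{-\beta}\}.
\end{equation}

\begin{lem}\label{lem:K}
Let $c\coloneqq2^{\beta+1}C_K$. For $x,y\in\R^d$ with $y\ne0$,
\begin{align}
  |K(x)-K(y)|&\le c|x-y||y|^{-\beta}+|K(x)|,\label{eq:K1}\\
  |K(x)-K(y)|&\le c|x-y|\,h(|x|,|y|)\qquad\text{if }x\ne0.\label{eq:K2}
\end{align}
\end{lem}

\begin{proof}
In \eqref{eq:K2} we may assume $|x|\le|y|$, so that
$h(|x|,|y|)=|x|^{-\alpha}|y|^{-1}\ge|y|^{-\beta}$. If $|x-y|\le|y|/2$, the segment
from $x$ to $y$ avoids $B_{|y|/2}$. Hence
$|K(x)-K(y)|\le2^\beta C_K|x-y||y|^{-\beta}$, which gives both claims. Otherwise
$1\le2|x-y|/|y|$. Multiplying this with $|K(y)|\le C_K|y|^{-\alpha}$ gives
\eqref{eq:K1}, and multiplying it with $|K(x)|+|K(y)|\le2C_K|x|^{-\alpha}$ gives
\eqref{eq:K2}.
\end{proof}

For distinct $i,j,k$ we write $h_{ijk}=h(d_{ik},d_{jk})$. The three-particle sum
and its singular part at scale $r>0$ are
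\[
  \Lambda\coloneqq\max_{i\ne j}\frac1N\sum_{k\ne i,j}h_{ijk},\qquad
  \Lambda_r\coloneqq\max_{i\ne j}\frac1N\sum_{k\ne i,j}(h_{ijk}-r^{-\beta})_+ .
\]
The velocity induced by the nearest neighbour is measured by
\[
  b_i\coloneqq\frac1N d_{ii_{nn}}^{-\alpha},\qquad
  |b|_p\coloneqq\Bigl(\frac1N\sum_ib_i^p\Bigr)^{1/p},\qquad
  |b|_\infty\coloneqq\max_ib_i .
\]

\begin{lem}\label{lem:linear}
Let $L>0$ and $C_0\coloneqq2c(A_\beta+4L)+\alpha cL+C_K$. If \eqref{eq:micro} has a
collision-free solution on $[0,\tau]$ with $\Lambda\le L$, then for all
$t\in[0,\tau]$, $i\ne j$ and $p\in[1,\infty]$,
\begin{equation}\label{eq:stability}
  d_{ij}(t)\ge e^{-C_0t}d_{ij}(0),\qquad
  \W_p(t)\le e^{C_0t}\bigl(\W_p(0)+|b(0)|_p\bigr).
\end{equation}
\end{lem}

\begin{proof}
\textbf{Step 1:} \emph{The particle distances.}
By \eqref{ass:NA}, the interaction between $i$ and $j$ contributes a non-negative
term to the derivative of $d_{ij}$. Hence, by \eqref{eq:K2},
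\[
  \frac{\dd}{\dd t}d_{ij}\ge-\frac1N\sum_{k\ne i,j}|K(X_i-X_k)-K(X_j-X_k)|
  \ge-cL\,d_{ij}.
\]
Thus $d_{ij}(t)\ge e^{-cLt}d_{ij}(0)$, which implies the first claim. Minimising
over $j$, we also get $b_i(t)\le e^{\alpha cLt}b_i(0)$.

\step{2}{A two-particle sum.}
At a fixed time, let $a_{ik}=d_{ik}^{-\beta}$ for $k\ne i,i_{nn}$, and $a_{ik}=0$
otherwise. If $j=i_{nn}$ and $k\ne i,j$, then $d_{jk}\le2d_{ik}$, so
$h_{ijk}\ge h(d_{ik},2d_{ik})=a_{ik}/2$. This proves the first of the bounds
\begin{equation}\label{eq:rows}
  \max_i\frac1N\sum_ka_{ik}\le2L,\qquad \max_k\frac1N\sum_ia_{ik}\le4L .
\end{equation}
The second follows from the first: we have $a_{ik}\le a_{ki}$ unless $i=k_{nn}$,
and the one remaining entry is at most $2LN$.

\step{3}{The Wasserstein distance.}
We may assume $\W_p(0)<\infty$. Take a coupling of $\rho_N^0$ and $\rho^0$ of finite
cost, and view it as a measure $\gamma$ on $\{1,\dots,N\}\times\R^d$. Set
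\[
  f_t(i,y)\coloneqq X_i(t)-Y_t(y),\qquad
  \eta(t)\coloneqq\|f_t\|_{L^p(\gamma)}\ge\W_p(t).
\]
All velocities are bounded on $[0,\tau]$, so $\eta$ is finite and continuous. We
have
\[
  \partial_tf_t(i,y)=\int\bigl(K(X_i-X_k)-K(Y_t(y)-Y_t(z))\bigr)\dd\gamma(k,z).
\]
The two arguments of $K$ differ by $f_t(i,y)-f_t(k,z)$, and the second is non-zero
for $\gamma$-almost every $(k,z)$. We apply \eqref{eq:K1} if $k\in\{i,i_{nn}\}$, and
\eqref{eq:K2} with \eqref{eq:h} otherwise. With
$G(i,y;k,z)\coloneqq a_{ik}+|Y_t(y)-Y_t(z)|^{-\beta}$, this gives
\[
  |\partial_tf_t(i,y)|\le
  c\int G(i,y;k,z)\bigl(|f_t(i,y)|+|f_t(k,z)|\bigr)\dd\gamma(k,z)+C_Kb_i(t).
\]
By \eqref{eq:A} and \eqref{eq:rows}, the integral of $G$ against $\gamma$ in either
pair of variables is at most $A_\beta+4L$. By Schur's test
\cite[Theorem~6.18]{Fol99}, the same number bounds the norm of the integral
operator with kernel $G$ on $L^p(\gamma)$, for every $p\in[1,\infty]$. Minkowski's
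inequality and Step~1 now yield
\[
  \eta(t)\le\eta(0)+\int_0^t
  \Bigl(2c(A_\beta+4L)\eta(s)+C_Ke^{\alpha cLs}|b(0)|_p\Bigr)\dd s .
\]
By Gronwall's inequality, $\eta(t)\le e^{C_0t}(\eta(0)+|b(0)|_p)$. It remains to
take the infimum over $\gamma$.
\end{proof}

From now on we fix $L\coloneqq2A_\beta+2$, so that $C_0$ depends only on $d$,
$\alpha$, $C_K$ and $\|\rho^0\|_\infty$.

\begin{prop}\label{pro:criterion}
For every $T>0$ there is $\eps>0$, independent of $N$, with the following property.
If for some $r>0$ the initial configuration satisfies
\begin{equation}\label{eq:criterion}
  \Lambda_r(0)+r^{-\beta-1}\bigl(\W_1(0)+|b(0)|_1\bigr)\le\eps,
\end{equation}
then the solution of \eqref{eq:micro} exists on $[0,T]$, and \eqref{eq:stability}
holds there for all $i\ne j$ and $p\in[1,\infty]$.
\end{prop}

\begin{proof}
Let $\lambda=e^{C_0T}$ and $\eps=(2\beta\lambda^{\beta+2})^{-1}$. We claim that
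$\Lambda(t)\le L-1$ at every time $t\le T$ at which \eqref{eq:stability} holds for
all $i\ne j$ and $p=1$.

At such a time, $h_{ijk}(t)\le\lambda^\beta h_{ijk}(0)$ by monotonicity and
homogeneity of $h$. Put $M=(\lambda/r)^\beta$ and $g(x)=\min\{|x|^{-\beta},M\}$.
Writing $h=(h-M)_++\min\{h,M\}$ and using \eqref{eq:h}, we find
\[
  h_{ijk}(t)\le\lambda^\beta\bigl(h_{ijk}(0)-r^{-\beta}\bigr)_+
  +g\bigl(X_i(t)-X_k(t)\bigr)+g\bigl(X_j(t)-X_k(t)\bigr).
\]
The function $g$ has Lipschitz constant $\beta(\lambda/r)^{\beta+1}$, and
$g\ast\rho(t)\le A_\beta$ by \eqref{eq:A}. Summing over $k$ therefore gives
\begin{align*}
  \Lambda(t)&\le\lambda^\beta\Lambda_r(0)+2\|g\ast\rho_N(t)\|_\infty\\
  &\le\lambda^\beta\Lambda_r(0)+2A_\beta+2\beta(\lambda/r)^{\beta+1}\W_1(t)
  \le2A_\beta+2\beta\lambda^{\beta+2}\eps=L-1,
\end{align*}
where the last inequality uses \eqref{eq:stability} and \eqref{eq:criterion}. This
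proves the claim.

Consider the maximal collision-free solution, along which $\Lambda$ is continuous.
Since \eqref{eq:stability} is trivial at $t=0$, we have $\Lambda(0)\le L-1$. If
$\Lambda$ reached $L$ at a first time $\tau\le T$, Lemma~\ref{lem:linear} and the
claim would give $\Lambda(\tau)\le L-1$, a contradiction. Hence $\Lambda<L$ and
\eqref{eq:stability} hold for all $t\le T$ in the interval of existence. The
distances are thus bounded below and the velocities are bounded, so this interval
contains $[0,T]$.
\end{proof}

\subsection{Main proof}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{th:det}]
We verify \eqref{eq:criterion}. All quantities are taken at $t=0$, and $N$ is
large. We write $\delta=\delta_N$ and $\ell=\W_p(0)^{p/(d+p)}$, so that
$\theta_N=(N\delta^d)^{-\beta/d}\ell^{d-\beta}$.

\step{1}{The nearest neighbours.}
By \eqref{ass:conv} and \eqref{eq:lower}, $\ell\ge\W_p(0)\gtrsim N^{-1/d}$. Hence
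$N^{-1}\delta^{-\beta}\ls\theta_N\to0$, and so $\delta\ge N^{-1/\beta}$. For
$X_i\notin D_\delta$ it follows that
$b_i\le N^{-1}\delta^{-\alpha}\le N^{-1/\beta}\le N^{-1/d}$. Thus
\begin{equation}\label{eq:b}
  |b|_p\le N^{-1/d}+N^{-1}\rho_N^0(D_\delta)^{1/p}\dmin^{-\alpha}.
\end{equation}
For $X_i\in D_\delta$, we have $b_i\le\kappa_Nd_{ij}\le\kappa_N(|X_i|+|X_j|)$ for
each of the $N-2\ge N/3$ indices $j\ne i,i_{nn}$. Averaging over $j$ and $i$, we
obtain
\begin{equation}\label{eq:b1}
  |b|_1\le N^{-1/d}+6\kappa_N\int|x|\dd\rho_N^0\to0 .
\end{equation}
Here we used that, by \eqref{ass:conv}, the first moment of $\rho^0$ is finite and
is the limit of those of $\rho_N^0$.

\step{2}{Counting particles in a ball.}
Let $m_i(s)=\frac1N\#\{k:\delta\le d_{ik}<s\}$, which vanishes for $s\le\delta$.
Since $\delta\le\dminone$, no point lies in three of the balls $B_{\delta/2}(X_k)$.
Comparing volumes gives $m_i(s)\ls s^d/(N\delta^d)$. On the other hand, mass that is
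transported from $B_s(X_i)$ to the complement of $B_{2s}(X_i)$ moves by at least
$s$. For $s>\ell$, Markov's inequality therefore gives
\[
  m_i(s)\le\rho^0(B_{2s}(X_i))+s^{-p}\,\W_p(0)^p\ls s^d,
\]
where the second summand is absent if $p=\infty$. Consequently
$m_i(s)\le m_i(s+\ell)\ls s^d+\ell^d$ for all $s>0$. Together, the two bounds show
that $m_i(s)\ls s^d+\min\{\ell^d,s^d/(N\delta^d)\}$. We integrate the minimum
separately below and above $s=\ell(N\delta^d)^{1/d}$ and find, for every $r>0$,
\begin{equation}\label{eq:count}
  \frac1N\sum_{k:\,d_{ik}\ge\delta}(d_{ik}^{-\beta}-r^{-\beta})_+
  =\beta\int_0^r\frac{m_i(s)}{s^{\beta+1}}\dd s\ls r^{d-\beta}+\theta_N .
\end{equation}
This estimate takes the place of \cite[Lemma~2.1]{HS25}.

\step{3}{Conclusion.}
Fix $i\ne j$. An index $k\ne i,j$ with $\min\{d_{ik},d_{jk}\}<\delta$ must be
$i_{nn}$ or $j_{nn}$. It satisfies $h_{ijk}\le N\kappa_N$ by \eqref{ass:kappa},
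applied with $k$ as the index common to both distances. For all other $k$ we use
\eqref{eq:h} and \eqref{eq:count}. This gives
\[
  \Lambda_r\ls r^{d-\beta}+\theta_N+\kappa_N .
\]
Given $T$, take $\eps$ from Proposition~\ref{pro:criterion} and fix $r$ so small
that $\Lambda_r\le\eps/2$ for large $N$. By \eqref{ass:conv} and \eqref{eq:b1},
condition \eqref{eq:criterion} then holds for large $N$. Inserting \eqref{eq:b} and
\eqref{eq:lower} into \eqref{eq:stability} yields \eqref{est:W.det} and
\eqref{est:d.det}.
\end{proof}

\section{Proof of the probabilistic result}\label{sec:prob}

We now work under the assumptions of Theorem~\ref{th:main}. All quantities refer to
the initial positions, which are almost surely distinct. The upper bound on
$\alpha$ says precisely that
\[
  q_0\coloneqq\max\Bigl\{\frac{3\beta}2,\,2\alpha+1\Bigr\}<d .
\]
We fix $q\in(q_0,d)$ and put $H\coloneqq N^{q_0/q}$, so that $N/H$ is a positive
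power of $N$.

\subsection{Preliminary probabilistic estimates}

We first bound the individual terms of $\Lambda$. The underlying scaling of the
closest pairs and triples is the one described in \cite[Remark~1.4]{HS25}.

\begin{lem}\label{lem:terms}
With probability tending to $1$, we have $|b|_\infty\le N^{-1/d}$ and
$h_{ijk}\le H$ for all distinct $i,j,k$.
\end{lem}

\begin{proof}
Let $\sigma\in(q,d)$. Conditioning on $X_3$ and using \eqref{eq:A}, we get
$\E\,d_{13}^{-\sigma}\le A_\sigma$ and $\E\,(d_{13}d_{23})^{-\sigma}\le A_\sigma^2$.
By Markov's inequality and a union bound,
\[
  d_{ik}\ge N^{-2/q}\quad\text{and}\quad d_{ik}d_{jk}\ge N^{-3/q}
  \qquad\text{for all distinct }i,j,k,
\]
except with probability at most
$A_\sigma N^{2-2\sigma/q}+A_\sigma^2N^{3-3\sigma/q}\to0$. These inequalities imply
$b_i\le N^{-1+2\alpha/q}\le N^{-1/q}\le N^{-1/d}$. Moreover, if $u\le v$ are the two
numbers $d_{ik},d_{jk}$, then
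\[
  h_{ijk}=u^{-\alpha}v^{-1}\le
  \begin{cases}
    (uv)^{-\beta/2}\le N^{3\beta/(2q)}&\text{if }\alpha\le1,\\
    u^{1-\alpha}(uv)^{-1}\le N^{(2\alpha+1)/q}&\text{if }\alpha\ge1.
  \end{cases}
\]
Both bounds are at most $H$.
\end{proof}

\begin{lem}\label{lem:sum}
Fix $r>0$ and let $\mu_r\coloneqq2\|\rho^0\|_\infty\int_{B_r}|z|^{-\beta}\dd z$.
Then $\P(\Lambda_r>3\mu_r)\to0$.
\end{lem}

\begin{proof}
Conditionally on $X_1$ and $X_2$, the variables
$\xi_k=\min\{(h_{12k}-r^{-\beta})_+,H\}$, $3\le k\le N$, are independent and take
values in $[0,H]$. By \eqref{eq:h}, their conditional means are at most $\mu_r$.
Since $e^x\le1+2x$ on $[0,1]$, Markov's inequality for $\exp(\sum_k\xi_k/H)$ gives
\[
  \P\Bigl(\frac1N\sum_k\xi_k>3\mu_r\Bigr)
  \le e^{-3\mu_rN/H}\Bigl(1+\frac{2\mu_r}H\Bigr)^N\le e^{-\mu_rN/H}.
\]
The same holds for every pair $i\ne j$ in place of $1,2$, and
$N^2e^{-\mu_rN/H}\to0$. On the event of Lemma~\ref{lem:terms}, the truncation at $H$
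changes none of the terms, and the assertion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

By the law of large numbers, the empirical measures of an i.i.d.\ sequence with law
$\rho^0$ almost surely converge weakly to $\rho^0$ \cite{Var58}, and their first
moments converge to that of $\rho^0$. These two properties together are equivalent
to convergence in $\W_1$ \cite[Theorem~6.9]{Vil09}. Hence $\W_1(0)\to0$ in
probability.

Given $T$, take $\eps$ from Proposition~\ref{pro:criterion} and fix $r>0$ with
$3\mu_r\le\eps/2$, which is possible because $\beta<d$. By Lemmas~\ref{lem:terms}
and~\ref{lem:sum}, with probability tending to $1$, both \eqref{eq:criterion} and
$|b|_\infty\le N^{-1/d}$ hold. On this event, the solution exists on $[0,T]$ and
satisfies \eqref{eq:stability} for all $p\in[1,\infty]$, while \eqref{eq:lower} gives
\[
  |b(0)|_p\le N^{-1/d}\ls\W_p(0).
\]
This proves both estimates. Finally, $\beta<2d/3$ implies $A_\beta\le A_{2d/3}$ and
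$c\le2^{d+1}C_K$, so the constant can be chosen independently of $\alpha$. \qed

\end{document}
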